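\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\numberwithin{equation}{section}

\title{Matrix Completion with Noise: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A low-rank matrix can be reconstructed from a few noisy entries by
minimizing the nuclear norm. The basic guarantee, due to Cand\`es and
Plan, bounds the error by a multiple of the noise level under two
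conditions which hold for most sets of observed entries. The usual way
to verify these conditions is to construct a dual certificate, by a
series expansion or by the golfing scheme.

This paper gives a short proof of both the error bound and the two
conditions. The bound, with a slightly better constant, comes from
pairing the error with one explicit matrix. The conditions are verified
without constructing anything: once null vectors are normalized in the
entrywise $\ell_1$ norm, an elementary comparison with random signs
reduces the problem to Bernstein's inequality. Under the original
incoherence assumptions, on the order of $nr\log n$ samples suffice for
an $n\times n$ matrix of rank $r$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that most entries of a large low-rank matrix are hidden, and
that the others have been slightly perturbed, possibly by an adversary.
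How well can the matrix be reconstructed? Cand\`es and Plan
\cite[Theorem~7]{CP} showed that the matrix of least nuclear norm
compatible with the data is accurate to within a multiple of the noise
level, much as the vector of least $\ell_1$ norm is in compressed
sensing.

How much work does it take to see this? Their theorem makes two
assertions. The first is that two conditions on the observed set imply
the error bound. The second is that a random set meets these conditions
with high probability. The second carries most of the difficulty, and
\cite{CP} imports it from the long moment calculation of Cand\`es and
Tao \cite{CT}. We prove both.

\begin{itemize}
\item {\em The error bound.} We add a rescaled piece of the error to the
  dual certificate and take the inner product of the sum with the error.
  The bound follows in one chain of inequalities, \eqref{eq:chain}
  below.

\item {\em The two conditions.} If no suitable certificate exists, some
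  matrix vanishing on the observed set violates a null space inequality.
  We scale that matrix so that the absolute values of its entries sum to
  one. It then lies in a fixed set whose members all have small
  correlation with a sparse matrix of random signs, and a comparison
  lemma shows that the sample is unlikely to miss any such matrix.
\end{itemize}

The only results we quote are the matrix Bernstein inequality and the
finite-dimensional Hahn--Banach theorem.

Section~\ref{sec:exact} introduces the two conditions and proves that
they hold with high probability. Section~\ref{sec:stable} states the
main theorem, proves the error bound, and compares the argument with
earlier ones. A reader interested only in the error bound can go there
directly after Section~\ref{sec:geometry}. Section~\ref{sec:discussion}
describes what the method does not give.

Throughout, matrices are real and of size $n_1\times n_2$, and
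\[
n=\max(n_1,n_2)\ge2,\qquad d=\min(n_1,n_2),\qquad N=n_1n_2=nd.
\]
We write $\ip{X}{Y}=\operatorname{trace}(X^*Y)$, and $\|X\|$, $\|X\|_F$,
$\|X\|_*$ for the spectral, Frobenius and nuclear norms. The norms
$\|X\|_{\ell_1}=\sum_{ij}|X_{ij}|$ and
$\|X\|_{\ell_\infty}=\max_{ij}|X_{ij}|$ are entrywise, and $|x|$ is the
Euclidean length of a vector. The singular value decomposition (SVD)
gives
\begin{equation}
\label{eq:norms}
\ip{G}{X}\le\|G\|\,\|X\|_*,\qquad \|G\|\le\|G\|_F\le\sqrt d\,\|G\|.
\end{equation}

\section{Exact Matrix Completion}
\label{sec:exact}

Let $M=\sum_{k=1}^r\sigma_ku_kv_k^*$ be the SVD of the unknown matrix,
of rank $r\ge1$. Let $P_U$ and $P_V$ be the orthogonal projections onto
its column and row spaces, and put $E=\sum_{k=1}^ru_kv_k^*$. The
observed positions form a set $\Omega$ of size $m\ge1$, and $p=m/N$. The
projection $\PO$ keeps the entries in $\Omega$ and sets the others to
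zero.

A random sample is informative only if $M$ is spread out. We measure
this by a number $\nu$ such that
\begin{equation}
\label{eq:nu}
|P_Ue_i|^2+|P_Ve_j|^2\le\nu
\quad\text{and}\quad
nE_{ij}^2\le\nu
\qquad\text{for all }i,j,
\end{equation}
and we shall require
\begin{equation}
\label{eq:rate}
p\ge4500\,\nu\log n.
\end{equation}
This covers both settings of \cite[Theorems~1 and~2]{CP}. In each of
them, $C$ is a sufficiently large constant.

\begin{itemize}
\item {\em Bounded singular vectors.} Here $r=O(1)$,
  $\|u_k\|_{\ell_\infty}^2\le\mu_B/n_1$ and
  $\|v_k\|_{\ell_\infty}^2\le\mu_B/n_2$ with $\mu_B\ge1$, and
  $m\ge C\mu_B^4\,n\log^2n$. The two left-hand sides in \eqref{eq:nu}
  are at most $2\mu_Br/d$ and $\mu_B^2r^2/d$. We may take
  $\nu=2\mu_B^2r^2/d$, and \eqref{eq:rate} asks only for
  $m\ge9000\,\mu_B^2r^2\,n\log n$.

\item {\em Strong incoherence with parameter $\mu$.} Here
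  $m\ge C\mu^2nr\log^6n$, and the assumptions include
  \[
  |P_Ue_i|^2\le\frac{r+\mu\sqrt r}{n_1},\qquad
  |P_Ve_j|^2\le\frac{r+\mu\sqrt r}{n_2},\qquad
  E_{ij}^2\le\frac{\mu^2r}{N}.
  \]
  Since $\|E\|_F^2=r$, the last bound forces $\mu\ge1$. We may take
  $\nu=4\mu^2r/d$, and \eqref{eq:rate} asks only for
  $m\ge18000\,\mu^2nr\log n$.
\end{itemize}

Exact recovery from random entries was first proved by Cand\`es and
Recht \cite{CR}, and with a nearly optimal number of samples in
\cite{CT}. Both papers expand a least-squares certificate in a series.
Gross \cite{Gross} replaced the series by the golfing scheme, which
builds an approximate certificate from independent batches of samples.
This method, applied to matrix completion also by Recht \cite{Recht},
needs on the order of $nr\log^2n$ samples, and it is the one presented
in recent surveys and texts \cite{Fuchs,BSS}. Chen \cite{Chen} removed
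the assumption on the entries of $E$, and Ding and Chen \cite{DC}
reduced the second logarithm. Very recently, Hariri \cite{Hariri} and
Yan et al.\ \cite{Yan} reached the order $nr\log n$ with no assumption
on $E$, using trace moments and $U$-statistics respectively. The
sampling rate in \eqref{eq:rate} is therefore not new. Our contribution
is the proof.

\subsection{Dual certificates}
\label{sec:geometry}

As in \cite{CR}, let $T$ be the kernel of the orthogonal projection
\[
\PTp(X)=(I-P_U)X(I-P_V),
\]
and let $\PT$ be the orthogonal projection onto $T$. Both $M$ and $E$
lie in $T$. If $D\in T^\perp$ and $\|D\|\le1$, then
\begin{equation}
\label{eq:block}
\|E+D\|\le1\qquad\text{and}\qquad\ip{E+D}{M}=\|M\|_*.
\end{equation}
Indeed, $|(E+D)x|^2=|EP_Vx|^2+|D(I-P_V)x|^2\le|x|^2$, and
$\ip{E}{M}=\sum_k\sigma_k$.

\begin{definition}
A {\em dual certificate} is a matrix $\Lambda$ which vanishes outside
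$\Omega$ and satisfies $\PT(\Lambda)=E$ and $\|\PTp(\Lambda)\|\le1$.
\end{definition}

The two conditions of Cand\`es and Plan are the following.
\begin{itemize}
\item[{\bf C1}] There is a dual certificate with
  $\|\PTp(\Lambda)\|\le1/2$.
\item[{\bf C2}] $\PT\PO\PT\succeq\frac p2\,\mathcal I$ on $T$; that is,
  $\|\PO(A)\|_F^2\ge\frac p2\|A\|_F^2$ for all $A\in T$.
\end{itemize}

\begin{theorem}
\label{teo:certificate}
Let $M$ be a fixed matrix obeying \eqref{eq:nu}, and let $\Omega$ be
uniformly distributed among the sets of size $m$. If \eqref{eq:rate}
holds, then C1 and C2 hold with probability at least $1-n^{-3}$.
\end{theorem}

\subsection{Comparison with random signs}

We want to know when a random set of coordinates meets the support of
every vector in a given family. The next lemma turns this into a
question about a linear functional. It is a variant of the
symmetrization and contraction inequalities, and it is proved one
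coordinate at a time, like the contraction principle
\cite[Theorem~4.12]{LT}.

\begin{lemma}
\label{lem:compare}
Let $\cC$ be a compact subset of the unit $\ell_1$ ball of $\R^N$ with
$0\in\cC$, and let $0<p\le1$. Let $\Omega$ contain each index
independently with probability $p$. Let $\xi\in\R^N$ have independent
entries equal to $1,-1,0$ with probabilities $p/2,\,p/2,\,1-p$. Then
\[
\Prob\bigl(\text{some $K\in\cC$ with $\|K\|_{\ell_1}=1$ vanishes on
$\Omega$}\bigr)
\le\frac4p\,\Prob\Bigl(\max_{K\in\cC}\,\ip{\xi}{K}>\frac p4\Bigr).
\]
\end{lemma}

\noindent{\bf Proof.}
Take $\xi$ independent of $\Omega$. For $0\le k\le N$, let
\[
S_k=\max\Bigl\{\sum_{a\le k}\xi_aK_a+\frac p2\sum_{a>k}|K_a|\ :\
K\in\cC,\ K_a=0\text{ for all $a\in\Omega$ with $a>k$}\Bigr\}.
\]
The function $F(s)=\max(s-p/4,0)$ is convex and nondecreasing. On the
first event in the lemma, $F(S_0)=p/4$. On the other hand,
$F(S_N)\le1$, and $F(S_N)=0$ outside the second event. So it suffices to
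show that $\E F(S_{k-1})\le\E F(S_k)$ for each $k\ge1$.

Condition on everything except $\xi_k$ and whether $k\in\Omega$. Then
$S_{k-1}$ takes a value $\alpha$ if $k\in\Omega$ and a value
$\beta\ge\alpha$ otherwise. Let $K'$ and $K''$ be maximizers in these
two cases. Both are admissible for $S_k$, and $K'_k=0$, so
\[
S_k\ge\alpha\qquad\text{and}\qquad
S_k\ge\beta+\xi_kK''_k-\frac p2|K''_k|.
\]
Since $\xi_k$ is symmetric, we may assume $K''_k\ge0$. Given
$\xi_k\ne-1$, the mean of $\xi_k$ is $p/(2-p)\ge p/2$, so the mean of
$S_k$ is at least $\beta$. Use Jensen's inequality on this event, and
$S_k\ge\alpha$ on its complement, to get
\[
\E F(S_k)\ge\frac p2F(\alpha)+\Bigl(1-\frac p2\Bigr)F(\beta)
\ge pF(\alpha)+(1-p)F(\beta)=\E F(S_{k-1}).
\]
Averaging over the conditioning finishes the proof. \done

\subsection{Proof of Theorem \ref{teo:certificate}}

We first observe that C1 follows from the null space inequality
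\begin{equation}
\label{eq:nsp}
\ip{E}{K}\le\tfrac12\|\PTp(K)\|_*\qquad\text{whenever }\PO(K)=0.
\end{equation}
The right-hand side is a seminorm. By the Hahn--Banach theorem,
\eqref{eq:nsp} therefore yields a matrix $D$ with $\ip{D}{K}=\ip{E}{K}$
whenever $\PO(K)=0$, and $\ip{D}{X}\le\frac12\|\PTp(X)\|_*$ for all $X$.
The first property says that $\Lambda=E-D$ vanishes outside $\Omega$. In
the second, $X=\PT(D)$ gives $\PT(D)=0$, and $X=xy^*$ with $|x|=|y|=1$
gives $\|D\|\le1/2$. This is C1.

Now put $\gamma=\|E\|_{\ell_\infty}$ and consider the deterministic set
\[
\cC=\bigl\{K:\ \|K\|_{\ell_1}\le1,\ \|\PTp(K)\|_*\le2\gamma\bigr\}.
\]
If $K$ violates \eqref{eq:nsp} and is scaled so that $\|K\|_{\ell_1}=1$,
then $\|\PTp(K)\|_*<2\ip{E}{K}\le2\gamma$. Thus C1 can fail only if some
$K\in\cC$ with $\|K\|_{\ell_1}=1$ vanishes on $\Omega$, which is the
event in Lemma~\ref{lem:compare}. Regard the vector $\xi$ of that lemma
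as an $n_1\times n_2$ matrix. For every $K\in\cC$,
\begin{equation}
\label{eq:width}
\ip{\xi}{K}=\ip{\PT(\xi)}{K}+\ip{\xi}{\PTp(K)}
\le\|\PT(\xi)\|_{\ell_\infty}+2\gamma\|\xi\|.
\end{equation}

The two terms in \eqref{eq:width}, and also C2, are handled by the
matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}. It states that if
$X_a$ are finitely many independent, mean-zero $N_1\times N_2$ random
matrices with $\|X_a\|\le L$, and if $\sum_a\E X_aX_a^*$ and
$\sum_a\E X_a^*X_a$ both have norm at most $v$, then for $t>0$,
\[
\Prob\Bigl(\Bigl\|\sum_aX_a\Bigr\|\ge t\Bigr)
\le(N_1+N_2)\exp\Bigl(-\frac{t^2}{2v+2Lt/3}\Bigr).
\]
We always take $L=\nu$, $v=p\nu$ and $t=p/12$. By \eqref{eq:rate}, the
exponential is then $e^{-p/(296\nu)}\le n^{-15}$.

Suppose for now that $\Omega$ contains each position independently with
probability $p$. For $a=(i,j)$, put $\phi_a=\PT(e_ie_j^*)$, and write
$\phi_a\otimes\phi_a$ for the map $X\mapsto\ip{\phi_a}{X}\phi_a$. Then
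$\sum_a\phi_a\otimes\phi_a=\PT$, and \eqref{eq:nu} gives
\[
\|\phi_a\|_F^2=1-(1-|P_Ue_i|^2)(1-|P_Ve_j|^2)\le\nu,\qquad
|E_{ij}|\le|P_Ue_i|\,|P_Ve_j|\le\nu.
\]
Hence each of the following sums has terms of norm at most $\nu$ and
variance at most $p\nu$.
\begin{itemize}
\item The entry $[\PT(\xi)]_b=\sum_a\xi_a\ip{\phi_a}{\phi_b}$, for a
  fixed position $b$. Its variance is $p\|\phi_b\|_F^2$.
\item The matrix $\gamma\xi=\sum_{ij}\gamma\,\xi_{ij}\,e_ie_j^*$. Its
  two variance matrices are $p\gamma^2n_2I$ and $p\gamma^2n_1I$.
\item The operator
  $\PT\PO\PT-p\PT=\sum_a(1_{a\in\Omega}-p)\,\phi_a\otimes\phi_a$. Its
  variance is
  $p(1-p)\sum_a\|\phi_a\|_F^2\,\phi_a\otimes\phi_a\preceq p\nu\PT$.
\end{itemize}
With a union bound over $b$ in the first case, each of the inequalities
\[
\|\PT(\xi)\|_{\ell_\infty}\le\frac p{12},\qquad
\gamma\|\xi\|\le\frac p{12},\qquad
\|\PT\PO\PT-p\PT\|\le\frac p{12}
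\]
fails with probability at most $\varepsilon=2Nn^{-15}$. The first two
make \eqref{eq:width} at most $p/4$, so by Lemma~\ref{lem:compare}, C1
fails with probability at most $8\varepsilon/p$. The third implies C2.
Since $p\ge1/N$, the total failure probability is at most
$9N\varepsilon$.

To return to the uniform model, condition on $|\Omega|=m$. This event
has probability at least $1/(N+1)$, because $m=pN$ is the most likely
value of $|\Omega|$. The failure probability is then at most
$9N(N+1)\varepsilon\le36N^3n^{-15}\le36n^{-9}\le n^{-3}$. \done

\section{Stable Matrix Completion}
\label{sec:stable}

We now observe $Y_{ij}=M_{ij}+Z_{ij}$ for $(i,j)\in\Omega$. The noise
obeys $\|\PO(Z)\|_F\le\delta$ and is otherwise arbitrary; it may depend
on $\Omega$. Let $\hat M$ be any solution of
\begin{equation}
\label{eq:program}
\begin{array}{ll}
\text{minimize}&\quad\|X\|_*\\
\text{subject to}&\quad\|\PO(X-Y)\|_F\le\delta.
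\end{array}
\end{equation}
Here is the theorem of Cand\`es and Plan, in a slightly stronger form.

\begin{theorem}
\label{teo:stable}
If C1 and C2 hold, then
\begin{equation}
\label{eq:stable}
\|\hat M-M\|_F\le4\sqrt{\frac{2\min(n_1,n_2)}{p}}\;\delta+2\delta.
\end{equation}
For a uniformly random $\Omega$, both conditions hold with probability
at least $1-n^{-3}$ under \eqref{eq:nu} and \eqref{eq:rate}, and in
particular in either setting of \cite[Theorems~1 and~2]{CP}.
\end{theorem}

The bound in \cite{CP} has $2+p$ in place of the $2$ under the square
root. The case $\delta=0$ says that $M$ is the unique minimizer when
there is no noise, so the two exact recovery theorems quoted in
\cite{CP} follow as well.

\subsection{Proof of Theorem \ref{teo:stable}}

The second assertion is Theorem~\ref{teo:certificate}. For the first,
put $H=\hat M-M$, and let $K=H-\PO(H)$ be the error on the unobserved
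entries. As $M$ and $\hat M$ are both feasible,
$\|\PO(H)\|_F\le2\delta$.

Let $A=\PT(K)$. Since $K$ vanishes on $\Omega$, C2 gives
$\|A\|_F^2=\ip{A-\PO(A)}{K}\le\sqrt{1-p/2}\,\|A\|_F\|K\|_F$. Therefore
$\|\PTp(K)\|_F^2=\|K\|_F^2-\|A\|_F^2\ge\frac p2\|K\|_F^2$.

Take $\Lambda$ from C1 and, reading $0/0$ as $0$, set
\[
G=\Lambda+\frac{\PTp(K)}{2\|\PTp(K)\|_F}.
\]
Then $G-E$ lies in $T^\perp$ and has spectral norm at most
$\frac12+\frac12$. By \eqref{eq:block}, $\|G\|\le1$ and
$\ip{G}{\hat M}\le\|\hat M\|_*\le\|M\|_*=\ip{G}{M}$, that is,
$\ip{G}{H}\le0$. Since $\ip{\Lambda}{K}=0$ and $\|G\|_F\le\sqrt d$,
\begin{equation}
\label{eq:chain}
\sqrt{\frac p8}\,\|K\|_F\le\frac12\|\PTp(K)\|_F=\ip{G}{K}
\le-\ip{G}{\PO(H)}\le2\sqrt d\,\delta.
\end{equation}
Together with $\|H\|_F\le\|K\|_F+2\delta$, this is \eqref{eq:stable}.
\done

\subsection{Comparison with earlier proofs}

Consider the error bound first. The proof in \cite{CP} describes the
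subdifferential of the nuclear norm and uses the attainment of
nuclear--spectral duality to prove a growth lemma for null
perturbations. It transfers that lemma to $H$ by a triangle inequality,
converts two nuclear norms into Frobenius norms, and then bounds the
component in $T$. The other standard proof estimates a Bregman distance
from above and below before bounding the component in $T$; see
\cite{GHS,VPF}, and \cite[Chapter~4]{FR} for sparse vectors. Both routes
control a nuclear norm of the error in $T^\perp$, although only its
Frobenius norm is needed. Normalizing $G$ in the Frobenius norm removes
this detour, so that no nuclear norm of any part of the error appears.
The splitting of $H$ along $\Omega$ is taken from \cite{CP}, and testing
against $E$ plus an element of $T^\perp$ goes back to \cite{CR}. This
half of our proof is thus a shortening of a known line of argument.

The larger saving is in Theorem~\ref{teo:certificate}. The simplest
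earlier route known to us is golfing \cite{Gross,Recht}. It divides the
sample into about $\log n$ batches, defines a sequence of residuals,
proves for each batch that the residual contracts and that the increment
in $T^\perp$ is small, and sums the increments. The result is an
approximate certificate, which needs a least-squares correction to give
C1 (see, e.g., \cite[Lemma~4]{Yan}). We use the same Bernstein
inequality, on the same kinds of sums. However, the batches, the
recursion, the summation and the correction are all replaced by
Lemma~\ref{lem:compare} and one use of Hahn--Banach. Because the sample
is never divided, the second logarithm does not arise.

The ingredients of this argument have precedents. Null space conditions
for the nuclear norm are studied in \cite{RXH}. The closest earlier
technique is the sampling of subspaces of $\ell_1$ by Talagrand
\cite{Talagrand} and by Cohen and Peng \cite{CohenPeng}. The latter
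combine contraction with an $\ell_\infty$ bound on a projected sign
vector, which is how we treat the first term in \eqref{eq:width}. The
second term is the familiar bound on the Rademacher average of a nuclear
norm ball. It is used in \cite{SS,FS,NW} to obtain error bounds for
matrix completion, but those bounds do not vanish with the noise. What
we have not found in the literature is the observation that the
violators of \eqref{eq:nsp}, normalized in $\ell_1$, are controlled by
these two terms together.

\section{Discussion}
\label{sec:discussion}

We have proved the theorem of Cand\`es and Plan, including the sampling
statement on which it rests, without constructing a dual certificate.
Two limitations remain.

First, the proof uses the bound on the entries of $E$ in \eqref{eq:nu}.
This bound is available in both settings of \cite{CP}, but it is not
assumed in \cite{Chen,DC,Hariri,Yan}. If one knows only that
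$|P_Ue_i|^2\le\mu_0r/n_1$ and $|P_Ve_j|^2\le\mu_0r/n_2$, then
\eqref{eq:nu} holds with $\nu=2\mu_0^2r^2/d$, and our argument asks for
on the order of $\mu_0^2r^2n\log n$ samples instead of the optimal
$\mu_0rn\log n$. We do not know whether a weighted $\ell_1$
normalization closes this gap.

Second, \eqref{eq:stable} keeps the factor $\sqrt{\min(n_1,n_2)}$. Our
proof applies to every feasible matrix of nuclear norm at most
$\|M\|_*$. Krahmer and St\"oger \cite{KS} showed that for this class of
matrices a dimensional factor cannot be avoided when the sample size is
nearly minimal and the noise is small and adversarial.

\end{document}
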